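\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Whitney extension for horizontal curves]{A short proof of the $C^{m,\omega}$ Whitney extension theorem for horizontal curves in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speight and Zimmerman characterized the jets on a compact subset of $\R$ that extend to $C^{m,\omega}$ horizontal curves in the Heisenberg group. We give a short, self-contained proof of their theorem. Each gap of the set is filled by an explicit polynomial curve, and the area constraint becomes one linear equation in one unknown. Beyond calculus, we use only two-point Hermite interpolation and the equivalence of norms in finite dimensions.
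\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $m\ge1$ and a \emph{modulus} $\omega$: a continuous, nondecreasing, concave function on $[0,\infty)$ with $\omega(0)=0$ and $\omega\not\equiv0$. For $\delta>0$ we then have $\omega(\delta)>0$ and
\begin{equation}\label{concave}
s\,\omega(\delta)/\delta\le\omega(s)\qquad(0\le s\le\delta).
\end{equation}
Call $u$ \emph{$\omega$-continuous} if $|u(x)-u(y)|\le C\omega(|x-y|)$ for some $C$. Bounded Lipschitz functions are $\omega$-continuous, by \eqref{concave}. So are products of bounded $\omega$-continuous functions. We write $u\in C^{m,\omega}$ if $u\in C^m$ and $u^{(m)}$ is $\omega$-continuous.

Let $K\subset\R$ be compact and nonempty. A \emph{jet} is a family $F=(F^k)_{k=0}^m$ of continuous functions on $K$. A function $f$ \emph{extends} $F$ if $f^{(k)}=F^k$ on $K$ for $0\le k\le m$. Put $T_aF(x)=\sum_{k=0}^mF^k(a)(x-a)^k/k!$. The jet is a \emph{Whitney field of class $C^{m,\omega}$} if, for some $C$,
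\begin{equation}\label{whitney}
|F^k(b)-(T_aF)^{(k)}(b)|\le C\omega(|b-a|)\,|b-a|^{m-k}\qquad(a,b\in K,\ 0\le k\le m).
\end{equation}
By Taylor's formula, the derivatives of a $C^{m,\omega}$ function satisfy \eqref{whitney} for all real $a,b$.

A $C^1$ curve $(f,g,h)$ in the Heisenberg group $\mathbb H^1=\R^3$ is \emph{horizontal} if $h'=2(f'g-g'f)$. For jets $F,G,H$ and $a<b$ in $K$, the \emph{area discrepancy} and the \emph{velocity} are
\begin{align*}
A(a,b)={}&H^0(b)-H^0(a)-2\int_a^b\big((T_aF)'\,T_aG-(T_aG)'\,T_aF\big)\\
&+2F^0(a)\big(G^0(b)-T_aG(b)\big)-2G^0(a)\big(F^0(b)-T_aF(b)\big),\\
V_\omega(a,b)={}&\omega(b-a)^2(b-a)^{2m}+\omega(b-a)(b-a)^m\int_a^b\big(|(T_aF)'|+|(T_aG)'|\big).
\end{align*}

\begin{theorem}[{Speight--Zimmerman \cite[Theorem 1.1]{SZ}}]
The jets $(F,G,H)$ extend to a horizontal curve in $C^{m,\omega}(\R,\R^3)$ if and only if
\begin{itemize}
\item[(i)] $F,G,H$ are Whitney fields of class $C^{m,\omega}$;
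\item[(ii)] $H^k=2\sum_{i=0}^{k-1}\binom{k-1}{i}(F^{k-i}G^i-G^{k-i}F^i)$ on $K$ for $1\le k\le m$;
\item[(iii)] there is a constant $C$ such that $|A(a,b)|\le CV_\omega(a,b)$ for all $a<b$ in $K$.
\end{itemize}
\end{theorem}

\subsection*{Previous work}
The Euclidean extension theorem is due to Whitney \cite{W1}. For horizontal curves in the Heisenberg group, the $C^1$ case is due to Zimmerman \cite{Z} and the $C^m$ case to Pinamonti, Speight and Zimmerman \cite{PSZ}. The theorem above is applied in \cite{PSZ2}. Shibahara \cite{Sh} extends the strategy of \cite{PSZ} to $C^m$ curves in free step~2 groups, and the recent paper \cite{DIZ} concerns $C^1$ extension problems.

The only earlier proof of the theorem that I know is the one in \cite{SZ}, which refines \cite{PSZ}. It extends $F$ and $G$ by Whitney's theorem and corrects the area on each gap with bump functions. If the Taylor polynomials move fast on the gap, Markov's inequality locates an interval on which to put a bump. If they move slowly, a second construction is used. This has three subcases, and the last is settled by the intermediate value theorem. The $C^m$ regularity of the glued curve is taken from \cite[Lemma 6.7 and Proposition 6.8]{PSZ}.

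\subsection*{What is new}
We replace these constructions by one formula. Rescale a gap $[a,b]$ to $[0,1]$, and let $(p,q)$ be the Hermite interpolant of $(F,G)$. Suppose, by symmetry, that $p$ has the larger total variation. We take
\[
f=p+\eps\beta,\qquad g=q+\lambda\beta f',
\]
where $\beta(t)=t^{m+1}(1-t)^{m+1}$ and $\eps=\omega(b-a)(b-a)^m$. Since $\beta$ has higher degree than $p$, the two terms of $f$ cannot cancel. Thus $f$ always moves fast enough, and there is no slow case. The area is an affine function of $\lambda$, and we solve for $\lambda$.

The gluing is also shorter. We glue only the planar curve and then lift it once, so the regularity of $h$ is automatic. No result from the cited papers is used, not even Whitney's theorem. Section~\ref{further} records some by-products.

The plan of correcting the area gap by gap comes from \cite{PSZ,SZ}, as does the integration by parts in \eqref{linear}. Lemma~\ref{compare} is a streamlined form of their necessity estimate. Filling gaps with Hermite polynomials is classical for real-valued functions; see \cite{W2}.

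\section{Notation and necessity}\label{necessity}

For $u,v\in\R^2$ put $|u|=|u_1|+|u_2|$ and $[u,v]=2(u_1v_2-u_2v_1)$, so that $|[u,v]|\le2|u||v|$. With $\gamma=(f,g)$, horizontality reads $h'=[\gamma',\gamma]$. If $\gamma\in C^m$, the Leibniz rule then gives
\begin{equation}\label{leibniz}
h^{(k)}=\sum_{i=0}^{k-1}\binom{k-1}{i}[\gamma^{(k-i)},\gamma^{(i)}]\qquad(1\le k\le m).
\end{equation}
Let $Z^k=(F^k,G^k)$ and $I=[\min K,\max K]$. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the points $a,b,x,y$ under consideration, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

Given $a<b$ in $K$, abbreviate
\[
\delta=b-a,\quad \eps=\omega(\delta)\delta^m,\quad T=(T_aF,T_aG),\quad A=A(a,b),\quad V=V_\omega(a,b).
\]
Define the \emph{length} of a scalar or planar function $u$, and the \emph{defect} of a planar curve $\gamma$, by
\[
L(u)=\int_a^b|u'|,\qquad D(\gamma)=H^0(b)-H^0(a)-\int_a^b[\gamma',\gamma].
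\]
In this notation,
\begin{equation}\label{AV}
A=D(T)+[T(a),Z^0(b)-T(b)],\qquad V=\eps\big(\eps+L(T)\big).
\end{equation}

\begin{lemma}\label{compare}
Let $\gamma\in C^1([a,b],\R^2)$ agree with $Z^0$ at $a$ and $b$. If $L(\gamma-T)\lesssim\eps$, then $|A-D(\gamma)|\lesssim V$. In particular, this conclusion holds for all $a<b$ in $K$ if $\gamma$ is a fixed $C^{m,\omega}$ extension of $Z$.
\end{lemma}

\begin{proof}
Put $r=\gamma-T$. Then $r(a)=0$ and $[\gamma',\gamma]-[T',T]=[\gamma',r]+[r',T]$, so \eqref{AV} gives
\[
A-D(\gamma)=\int_a^b\big([\gamma',r]+[r',T-T(a)]\big).
\]
On $[a,b]$ we have $|r|\le L(r)$ and $|T-T(a)|\le L(T)$. Also $L(\gamma)\le L(r)+L(T)$. Hence
\[
|A-D(\gamma)|\le2L(r)\big(L(r)+2L(T)\big)\lesssim V.
\]
If $\gamma$ is a $C^{m,\omega}$ extension of $Z$, Taylor's formula gives $|r'|\lesssim\omega(\delta)\delta^{m-1}$ on $[a,b]$, so $L(r)\lesssim\eps$.
\end{proof}

\begin{proof}[Proof of necessity]
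Let $(\gamma,h)$ be a horizontal $C^{m,\omega}$ extension. Taylor's formula gives (i), and \eqref{leibniz} gives (ii). Since $D(\gamma)=0$, Lemma~\ref{compare} gives (iii).
\end{proof}

\section{Filling one gap}

In this section and the next we assume (i)--(iii).

\begin{lemma}\label{gap}
For all $a<b$ in $K$ there is a polynomial curve $\gamma\colon[a,b]\to\R^2$ such that $\gamma^{(k)}=Z^k$ at $a$ and $b$ for $0\le k\le m$, $D(\gamma)=0$, and
\[
|\gamma^{(m)}(x)-\gamma^{(m)}(y)|\lesssim\omega(|x-y|)\qquad(x,y\in[a,b]).
\]
\end{lemma}

\begin{proof}
Parametrize all curves, including $T$, by $t=(x-a)/\delta\in[0,1]$. This preserves lengths and defects, and multiplies $k$th derivatives by $\delta^k$. The numbers $\eps,A,V$ keep their values.

\emph{Construction.}
Let $P=(p,q)$ be the unique polynomial curve of degree at most $2m+1$ whose derivatives of orders $0,\dots,m$ have the required values at both endpoints. These derivatives of $P-T$ vanish at $0$, and they are $O(\eps)$ at $1$ by \eqref{whitney}. They determine $P-T$ linearly, so
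\begin{equation}\label{hermite}
L(P-T)\lesssim\eps.
\end{equation}
Assume $L(p)\ge L(q)$. (Otherwise exchange the roles of the two coordinates, which only changes a sign in \eqref{linear}.) With $\beta(t)=t^{m+1}(1-t)^{m+1}$, set
\[
f=p+\eps\beta,\qquad g=q+\lambda\beta f',\qquad\gamma=(f,g).
\]
Adding polynomial multiples of $\beta$ does not disturb the endpoint conditions. Integration by parts gives
\begin{equation}\label{linear}
D(f,g)=D(f,q)-4\lambda\int_0^1\beta\,(f')^2 .
\end{equation}
The integral is positive because $\deg f=2m+2$. Choose $\lambda$ so that $D(f,g)=0$.

\emph{Estimate.}
Put $N=L(p)+|\eps|$. Then
\begin{equation}\label{norms}
\Big(\int_0^1\beta\,(f')^2\Big)^{1/2}\asymp N\asymp L(\beta f'),
\end{equation}
with constants depending only on $m$. To see this, let $(p',\eps)$ range over all pairs consisting of a polynomial of degree at most $2m$ and a real number. Since $\deg\beta'=2m+1$, the linear map $(p',\eps)\mapsto f'=p'+\eps\beta'$ is injective. Moreover $\beta f'$ vanishes at $0$, so it has length zero only if $f'=0$. Thus all three quantities in \eqref{norms} are norms on this finite-dimensional space of pairs, and they are equivalent.

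By \eqref{hermite} and $L(P)\le2L(p)$, we have $L(T)\lesssim N$, so $V\lesssim\eps N$. By \eqref{hermite} again, Lemma~\ref{compare} applies to the curve $(f,q)$. Together with (iii), it gives $|D(f,q)|\lesssim\eps N$. Now \eqref{linear} and \eqref{norms} yield
\[
|\lambda|\lesssim\eps/N,\qquad L(g-q)=|\lambda|\,L(\beta f')\lesssim\eps .
\]
Therefore $L(\gamma-T)\lesssim\eps$. Since $\gamma-T$ has degree at most $4m+3$, equivalence of norms shows that the coefficients of $(\gamma-T)'$ are $O(\eps)$. Hence $\gamma^{(m+1)}=(\gamma-T)^{(m+1)}=O(\eps)$ on $[0,1]$. In the original variable $x$ this says
\[
|\gamma^{(m+1)}|\lesssim\eps/\delta^{m+1}=\omega(\delta)/\delta\quad\text{on }[a,b],
\]
and \eqref{concave} finishes the proof.
\end{proof}

\section{Gluing and lifting}

A \emph{gap} is the closure of a component of $\R\setminus K$. Two of the gaps are unbounded.

\begin{lemma}\label{glue}
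Let $u\colon\R\to\R^d$.
\begin{itemize}
\item[(a)] Let $\rho$ be nondecreasing. Suppose $|u(x)-u(y)|\le\rho(|x-y|)$ whenever $x,y$ both lie in $K$ or both lie in one gap. Then $|u(x)-u(y)|\le3\rho(|x-y|)$ for all $x,y\in\R$.
\item[(b)] If $u$ is constant on each gap and $|u(b)-u(a)|\lesssim\delta\omega(\delta)$ for all $a<b$ in $K$, then $u$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $[x,y]$ misses $K$, it lies in one gap. Otherwise split it at the first and last points of $K\cap[x,y]$.

(b) Part (a) with $\rho(s)=Cs\,\omega(s)$ shows that $u'=0$ everywhere.
\end{proof}

\begin{proof}[Proof of sufficiency]
\emph{The planar curve.}
On each bounded gap take the polynomial from Lemma~\ref{gap}. On each unbounded gap take the Taylor polynomial of $Z$ at its endpoint. For $0\le k\le m$, let $\gamma_k\colon\R\to\R^2$ equal $Z^k$ on $K$, and equal the $k$th derivative of the chosen polynomial on each gap. By \eqref{whitney} with $k=m$, Lemma~\ref{gap} and Lemma~\ref{glue}(a), the function $\gamma_m$ is $\omega$-continuous.

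We show that $\gamma_k'=\gamma_{k+1}$ for $k=m-1,\dots,0$ in turn. At each stage $\gamma_{k+1}$ is either $\gamma_m$ or already known to be $C^1$. So it is continuous on $\R$ and $\omega$-continuous on $I$. Let $U$ be a primitive of $\gamma_{k+1}$. Then $\gamma_k-U$ is constant on each gap. For $a<b$ in $K$,
\begin{align*}
U(b)-U(a)&=\delta Z^{k+1}(a)+O(\delta\omega(\delta)),\\
\gamma_k(b)-\gamma_k(a)&=\delta Z^{k+1}(a)+O(\delta\omega(\delta)).
\end{align*}
The second line follows from \eqref{whitney}, since the jets are bounded and $\delta\lesssim\omega(\delta)$ for $\delta\le\operatorname{diam}K$. By Lemma~\ref{glue}(b), $\gamma_k-U$ is constant, as required. Hence $\gamma_0$ is a $C^{m,\omega}$ extension of $Z$.

Let $\gamma=\chi\gamma_0$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $I$. Then $\gamma$ is a compactly supported $C^{m,\omega}$ extension of $Z$, so $\gamma,\gamma',\dots,\gamma^{(m)}$ are all bounded and $\omega$-continuous.

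\emph{The lift.}
Fix $x_0\in K$ and put
\[
h(x)=H^0(x_0)+\int_{x_0}^x[\gamma',\gamma].
\]
The curve $(\gamma,h)$ is horizontal. By \eqref{leibniz} we have $h\in C^{m,\omega}(\R)$. By \eqref{leibniz} and (ii) we have $h^{(k)}=H^k$ on $K$ for $1\le k\le m$.

It remains to show that $u=H^0-h$ vanishes on $K$. For $a<b$ in $K$ we have $u(b)-u(a)=D(\gamma)$. This is zero when $[a,b]$ is a gap, so $u$ extends to a function on $\R$ that is constant on each gap. For arbitrary $a<b$ in $K$, Lemma~\ref{compare} and (iii) give
\[
|u(b)-u(a)|\lesssim V=\eps\big(\eps+L(T)\big)\lesssim\eps\lesssim\delta\omega(\delta),
\]
because $\delta$, $\eps$ and $L(T)$ are bounded and $m\ge1$. By Lemma~\ref{glue}(b), $u\equiv u(x_0)=0$.
\end{proof}

This completes the proof of the theorem.

\section{By-products}\label{further}

\subsection*{A weaker hypothesis and a stronger conclusion}
The proof of sufficiency never used that $H$ is a Whitney field. That part of (i) therefore follows from the remaining conditions. Also, the extension $(\gamma,h)$ is a polynomial curve of degree at most $6m+5$ on every bounded gap.

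\subsection*{Higher dimensions}
The theorem holds in every $\mathbb H^n$, as expected in \cite{SZ}. Let $Z$ be an $\R^{2n}$-valued jet, let $|\cdot|$ be the $\ell^1$ norm, and let $[u,v]=2\sum_{j=1}^n(u_jv_{n+j}-u_{n+j}v_j)$. Horizontality is again $h'=[\gamma',\gamma]$. Define $A$ and $V$ by \eqref{AV}, and read (ii) as $H^k=\sum_{i=0}^{k-1}\binom{k-1}{i}[Z^{k-i},Z^i]$.

In Lemma~\ref{gap}, let $p$ be a coordinate of $P$ of greatest length, let $q$ be its partner under $j\leftrightarrow n+j$, and leave the other coordinates alone. Then $L(P)\le2nL(p)$, and \eqref{linear} holds up to the sign of its last term. The rest of the proof is unchanged.

\subsection*{The $C^m$ theorem}
Put $V_1=\delta^m(\delta^m+L(T))$. The theorem of \cite{PSZ} says that a horizontal $C^m$ extension exists if and only if (ii) holds and the quotients
\[
\frac{|A|}{V_1},\qquad\frac{|E^k(b)-(T_aE)^{(k)}(b)|}{|b-a|^{m-k}}\quad(E=F,G,H;\ 0\le k\le m)
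\]
tend to $0$ uniformly as $|b-a|\to0$ in $K$. Since we have not used \cite{PSZ}, we obtain this as a corollary. Every bounded nonnegative function on $(0,\infty)$ that tends to $0$ at $0$ lies below some modulus. For any modulus $\omega$ we have
\[
\omega(\delta)^2V_1\lesssim V_\omega\lesssim\omega(\delta)V_1\qquad(a<b\text{ in }K).
\]
For sufficiency, choose $\omega$ so that $\omega(|b-a|)$ bounds $(|A|/V_1)^{1/2}$ and the other quotients. Then (i)--(iii) hold, and the theorem applies. For necessity, choose $\omega$ so that the $m$th derivative of the given curve is $\omega$-continuous on $I$. Section~\ref{necessity} uses the curve only on $I$, so it gives (i), (ii) and $|A|\lesssim\omega(\delta)V_1$.

\end{document}
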